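# Summatory functions of regular sequences beyond the joint spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heuberger–Krenn theorem expands the summatory function of a regular sequence over the eigenvalues that exceed a joint spectral radius. We extend the expansion, and the residue formula for its fluctuations, down to a Lyapunov radius. We determine the optimal error exponent for every regular sequence: uniformly, in every $L^p$ mean, and for almost all arguments. We also prove a power-saving bound for the Dirichlet series on vertical lines, which improves the decay of the Fourier coefficients within the range of the original theorem.

## 1. Previous results

Fix an integer $q\ge2$. Let $x$ be $q$-regular [AS]. Thus $x(n)$ is the first component of a vector $v(n)$ satisfying
$$v(qn+r)=A_rv(n)\qquad(n\ge0,\ 0\le r<q).$$
Put $C=\sum_r A_r$. Let $P$ be its minimal polynomial and $m(\lambda)$ the multiplicity of $\lambda$ in $P$. Write $m_R=\max_{|\lambda|=R}m(\lambda)$, which is $0$ if no eigenvalue has modulus $R$.

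Define $X(t)=\sum_{0\le n<t}x(n)$ for $t>1$, and $X(t)=0$ for $0<t\le1$. For large $\Re s$ put
$$\mathcal X(s)=\sum_{n\ge1}\frac{x(n)}{n^s},\qquad F(s)=\frac{x(0)+\mathcal X(s)}s=\int_0^\infty X(t)t^{-s-1}\,dt.$$

Suppose that all products of $k$ matrices $A_r$ are $O(R^k)$. Heuberger and Krenn ([HK1, Theorem 2], [HK2, Theorem A]), building on Dumas [Du] and on their work with Prodinger [HKP], proved that
$$X(N)=\sum_{|\lambda|>R}M_\lambda(N)+O\big(N^{\log_qR}(\log N)^{m_R}\big),\tag{1}$$
where $\lambda$ runs over the eigenvalues of $C$ and
$$M_\lambda(t)=t^{\log_q\lambda}\sum_{0\le j<m(\lambda)}\frac{(\log t)^j}{j!}\Phi_{\lambda j}(\log_qt).\tag{2}$$
The $\Phi_{\lambda j}$ are $1$-periodic and Hölder continuous with every exponent below $\alpha=\log_q(|\lambda|/R)$. Their Fourier coefficients are
$$\varphi_{\lambda j\ell}=\operatorname*{Res}_{s=s_{\lambda\ell}}(s-s_{\lambda\ell})^jF(s),\qquad s_{\lambda\ell}=\log_q\lambda+\frac{2\pi i\ell}{\log q}.\tag{3}$$
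Hölder continuity gives $\varphi_{\lambda j\ell}\ll|\ell|^{-\alpha+\varepsilon}$. For automatic sequences, their functional equation and convexity give $\mathcal X(\frac12+i\tau)\ll|\tau|^{1/2+\varepsilon}$ away from the possible poles.

To my knowledge this remains the best general result. If no eigenvalue exceeds $R$, it gives no main term, and Heuberger, Krenn and Lechner [HKL] then pass to iterated summatory functions. Coons, Evans, Gohlke and Mañibo [CEGM] use the Lyapunov exponent to study limit measures of nonnegative regular sequences.

## 2. New results

Let $W$ be the span of the sequences
$$\big(x(q^kn+r)\big)_{n\ge1},\qquad k\ge1,\quad 0<r<q^k.$$
The omission of $r=0$ is essential for optimality. Choose a basis of $W$ among these sequences and write it as a column vector $w(n)$. Since $W$ is invariant under $n\mapsto qn+r$, there are matrices $B_r$ with
$$w(qn+r)=B_rw(n)\qquad(n\ge1,\ 0\le r<q).$$
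For $0\le r<q^k$, let $B(k,r)$ be the product of $k$ of these matrices for which $w(q^kn+r)=B(k,r)w(n)$. Define
$$\beta_p(k)=\Big(q^{-k}\sum_{0\le r<q^k}\|B(k,r)\|^p\Big)^{1/p},\qquad \rho_p=\lim_{k\to\infty}\beta_p(k)^{1/k}.$$
We use the maximum for $p=\infty$ and the geometric mean for $p=0$. If $W=0$, all these quantities are $0$.

Thus $\rho_\infty$ is a joint spectral radius and $\log\rho_0$ is a Lyapunov exponent. By submultiplicativity, $\rho_p=\inf_k\beta_p(k)^{1/k}$. Hence $\rho_p$ is nondecreasing in $p$, and exchanging infima gives
$$\rho_0=\inf_{p>0}\rho_p.\tag{4}$$

For a function on $(0,\infty)$ write
$$Df(t)=f(qt),\qquad \|f\|_{p,k}=\|D^kf\|_{L^p(1,q]}.$$
The letter $\eta$ denotes a constant in $(0,1)$, not always the same.

**Theorem 1 (expansion).** For the eigenvalues with $|\lambda|>\rho_0$ there are measurable $1$-periodic functions $\Phi_{\lambda j}$, unique almost everywhere, with the following properties. Define $M_\lambda$ by (2) and put $E_R=X-\sum_{|\lambda|>R}M_\lambda$.

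(a) Let $0<p\le\infty$ and $R>0$, and suppose $\beta_p(k)\ll R^k$, as holds for every $R>\rho_p$. Then
$$\|E_R\|_{p,k}\ll R^kk^{m_R/\min(1,p)}\qquad(k\ge1).$$
For $p=\infty$ the bound holds at every point. Moreover $\Phi_{\lambda j}\in L^p[0,1]$ whenever $|\lambda|>\rho_p$.

(b) If $R>\rho_0$ and $m_R=0$, then $|E_R(t)|\le t^{\log_qR}$ for all $t\in(1,T]$ outside a set of measure $O(T^\eta)$.

**Theorem 2 (optimality).** Let $M$ be any measurable function annihilated by a nonzero polynomial in $D$. This includes every finite sum of terms $t^z(\log t)^j\Psi(\log_qt)$ with $\Psi$ measurable and of rational period. Put $E=X-M$.

(a) There is an $i_0$ such that, for $0<p\le\infty$ and all large $k$,
$$\max_{|i|\le i_0}\|E\|_{p,k+i}\gg\beta_p(k)\ge\rho_p^k.$$

(b) If $0<R<\rho_0$, the set where $|E(t)|\ge t^{\log_qR}$ has positive lower density.

So the optimal error exponent for real $t$ is exactly $\log_q\rho_p$, for every $p\in[0,\infty]$. The new fluctuations may be discontinuous. This is how they avoid the obstruction from large single summands noted in [HK1].

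We next identify the fluctuations. Put
$$\Lambda=\{q^{-j}\lambda:\ P(\lambda)=0,\ \lambda\ne0,\ j\ge0\}.$$
The function $F$ continues meromorphically to $\mathbb C$, with poles only where $q^s\in\Lambda$. This is known (compare [AMP, HK2]) and is reproved in Section 3.

Fix a smooth $\kappa$ with compact support in $(-1,0)$ and integral $1$. For $z\in\Lambda$ and $\delta>0$ put
$$K(s)=\int\kappa(y)e^{sy}\,dy,\qquad S_z(t,\delta)=\sum_{q^{s_0}=z}\operatorname*{Res}_{s=s_0}F(s)K(\delta s)t^s.$$

**Theorem 3 (residue formula).**

(a) If $|\lambda|>\rho_1$, the Fourier coefficients of $\Phi_{\lambda j}$ are given by (3), and its Fourier series converges to it almost everywhere.

(b) If $z\in\Lambda$ and $|z|>\rho_0$, then $S_z(t,\delta)\to M_z(t)$ for almost every $t$ as $\delta\to0$. Here $M_z=0$ if $z$ is not an eigenvalue.

(c) Suppose that no element of $\Lambda$ has modulus $R$. For integers $N\ge2$ put
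$$\mathcal E(N)=X(N)-\sum_{z\in\Lambda,\ |z|>R}S_z(N,1/N).$$
If $0<p\le\infty$ and $R>\rho_p$, the $p$-mean of $|\mathcal E(N)|$ over $q^k<N\le q^{k+1}$ is $O((\eta R)^k)$. If $R>\rho_0$, then $|\mathcal E(N)|\le N^{\log_qR}$ for all but $O(T^\eta)$ integers $N\le T$.

**Theorem 4 (growth and Fourier decay).** Let $q^\theta>\rho_\infty$ and put
$$\mu(a)=\max\Big\{0,\ \frac{1-a}3,\ \frac12-\frac{3a}5,\ \frac7{10}-a\Big\}.$$
Let $s=\sigma+i\tau$, with $\sigma$ bounded, $|\tau|\ge2$, and $q^s$ bounded away from $\Lambda$. Then
$$\mathcal X(s)\ll|\tau|^{\mu(\sigma-\theta)}\log|\tau|.$$
Consequently, with $a=\log_q|\lambda|-\theta$, the coefficients (3) satisfy, for $\ell\ne0$ and every $\varepsilon>0$,
$$\varphi_{\lambda j\ell}\ll|\ell|^{-\gamma(a)+\varepsilon},\qquad \gamma(a)=\min\Big\{1,\ \frac{2+a}3,\ \frac12+\frac{3a}5,\ a+\frac3{10}\Big\}.$$

We have $\gamma(a)>a$ for every $a<1$. For every automatic sequence, the exponent on the line $\sigma=\frac12$ drops from $\frac12$ to $\frac15$. I do not claim that $\mu$ is optimal.

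Heuberger and Krenn note that they cannot justify shifting the contour in the Mellin–Perron formula of order zero. Theorem 4 shows that the horizontal integrals, taken at heights avoiding the possible poles, tend to zero for every shift to $\sigma>\log_q\rho_\infty-\frac3{10}$. The shift is therefore valid when the residue sum and the remaining integral are truncated at a common height tending to infinity.

### Examples

**Esthetic numbers.** Let $x$ be the indicator of the numbers whose neighbouring digits differ by one. The eigenvalues in [HK1] are $0$ and $\lambda_j=2\cos\frac{j\pi}{q+1}$ for $1\le j\le q$. Adjoining the coordinate $\mathbf 1_{n=0}$ makes their recurrence valid at $n=0$ and adds the eigenvalue $1$.

The matrices $B(k,r)$ are bounded, and they vanish unless the $k$-digit word of $r$ is esthetic. There are $O(\lambda_1^k)$ such words, so $\beta_1(k)\ll(\lambda_1/q)^k$. Every nonzero eigenvalue has modulus at least
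$$2\sin\frac{\pi}{2q+2}\ge\frac3{q+1}\ge\frac2q>\frac{\lambda_1}q.$$
Thus the expansion and (3) extend to all nonzero eigenvalues, with mean error $O(t^{\log_q\lambda_1-1})$, which tends to zero. The expansion in [HK1] covers $|\lambda|>1$, with error $O(1)$ or $O(\log N)$.

**A new main term.** Let $x(n)=(-4)^{s_2(n)}$, where $s_2$ is the binary digit sum. Then $\lambda=-3$ and $R=4$, so (1) gives only $O(N^2)$. Here $\rho_0=2$ and $\rho_2=\sqrt{17/2}<3$. Hence, outside a set of density zero,
$$X(t)=t^{\log_2(-3)}\Phi(\log_2t)+O(t^{1+\varepsilon}),\qquad\Phi\in L^2.$$
The function $\Phi$ is nonzero. Otherwise $\lambda^{-k}X(2^kt)\to0$ almost everywhere, contradicting the identity $X(2^k(2+y))=\lambda^{k+1}-4X(2^ky)$ for $\frac12<y<1$ and $k\ge1$.

**A smaller uniform error.** Let $x(n)$ be the largest power of $2$ dividing $n$, with $x(0)=0$. Every representation has $R\ge2$. But $W$ consists of the constants, so Theorem 1 gives a uniform error $O(1)$.

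**Rudin–Shapiro sums** [BEM]. Here $\lambda=\pm\sqrt2$ and $\rho_\infty=1$. The Fourier coefficients are $O(|\ell|^{-4/5+\varepsilon})$, whereas Hölder continuity gives the exponent $\frac12$.

### Sources of the methods

Dilation equations and telescoping appear in [Du, HJT]. The $p$-radius comes from the $L^p$ theory of refinement equations (see [Wa, JLZ]), and vanishing moments are a standard wavelet device. The comparison (6) below is of the kind used by Coons [Co]. Linearising a phase on short blocks before applying the large sieve is a classical technique for exponential sums.

## 3. A structure lemma

Splitting off the leading digit shows that
$$\text{the $p$-mean of $|w(n)|$ over $q^k\le n<q^{k+1}$ is }O(\beta_p(k)).\tag{5}$$
The components of $w$ are linearly independent, so some values $w(n_1),\dots,w(n_d)$ form a basis of $\mathbb C^d$, where $d=\dim W$. Therefore
$$\|B(k,r)\|\ll\sum_{i=1}^d|w(q^kn_i+r)|.\tag{6}$$

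Put $P_J(z)=\prod_{j=0}^JP(q^jz)$ and $H_J=P_J(D)X$. The function $H_J$ vanishes near $0$, is left-continuous, and is constant between consecutive multiples of $q^{-\deg P_J}$.

**Lemma 5.** There is a row-vector step function $h_J$ on $(0,1]$ such that
$$H_J(n+y)=h_J(y)w(n)\quad(n\ge1,\ 0<y\le1),\qquad\int_0^1h_J(y)y^j\,dy=0\quad(0\le j<J).$$

*Proof.* Since $\sum_{n<qN}v(n)=C\sum_{n<N}v(n)$ and $P(C)=0$, we have $H_0(n+1)=0$ for $n\ge1$. Also
$$X(q^j(n+y))-X(q^j(n+1))=-\sum_{q^jy\le r<q^j}x(q^jn+r).$$
Only $r>0$ occurs here, so the right side belongs to $W$ as a function of $n$. This proves the case $J=0$.

Let $B=\sum_rB_r$. Every element of $W$ has the form $f(n)=uv(n)$ for a row vector $u$, and $\sum_rf(qn+r)=uCv(n)$. Hence $P(B)w(n)=0$ for all $n\ge1$, so $P(B)=0$.

On functions of the form $n+y\mapsto h(y)w(n)$, the operator $D$ replaces $h$ by
$$\mathcal Lh(y)=h(qy-r)B_r\qquad\big(r/q<y\le(r+1)/q\big).$$
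If the moments of $h$ of order below $J$ vanish, so do those of $\mathcal Lh$, and
$$\int_0^1\mathcal Lh(y)y^J\,dy=q^{-J-1}\Big(\int_0^1h(y)y^J\,dy\Big)B.$$
Thus $h_{J+1}=P(q^{J+1}\mathcal L)h_J$ also has vanishing moment of order $J$. ∎

Let $J\ge1$, and let $h_J^*$ be the $J$-fold primitive of $h_J$ starting at $0$. For large $\Re s$,
$$G_J(s):=P_J(q^s)F(s)=\int_0^1H_J(t)t^{-s-1}\,dt+\sum_{n\ge1}I_n(s)w(n),\tag{7}$$
where
$$I_n(s)=\int_0^1\frac{h_J(y)\,dy}{(n+y)^{s+1}}=(s+1)\cdots(s+J)\int_0^1\frac{h_J^*(y)\,dy}{(n+y)^{s+J+1}}.\tag{8}$$
The boundary terms in these integrations by parts vanish by Lemma 5.

If $q^\theta>\rho_\infty$, then $w(n)\ll n^\theta$. So $G_J$ is holomorphic for $\Re s>\theta-J$, with polynomial growth in closed vertical strips. This gives the continuation of $F$ stated above.

## 4. Proof of Theorem 1

We use the following standard fact about exponential polynomials.

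**(U)** If $\sum_\lambda\lambda^kf_\lambda(k)=O(R^k)$ as $k\to\infty$, where the sum is finite and the $f_\lambda$ are polynomials, then $f_\lambda=0$ whenever $|\lambda|>R$.

*The error term.* Fix $p,R$ as in (a), and put $\bar p=\min(1,p)$. By Lemma 5 and (5), $\|H_0\|_{p,k}\ll R^k$ for all $k\in\mathbb Z$. This norm vanishes for $k<-\deg P$.

Expand $1/P(z)=\sum_{i\in\mathbb Z}c_iz^i$ in a root-free annulus with inner radius $R$. Partial fractions give
$$|c_i|R^i\ll\begin{cases}\eta^{|i|}&\text{if }i\ge0\text{ or }m_R=0,\\ |i|^{m_R-1}&\text{if }i<0\text{ and }m_R\ge1.\end{cases}$$
Define
$$E=\sum_{i\in\mathbb Z}c_iD^iH_0.\tag{9}$$
Since $\|\cdot\|_{p,k}^{\bar p}$ is subadditive, for $k\ge1$ we have
$$\Big\|\sum_i|c_iD^iH_0|\Big\|_{p,k}^{\bar p}\ll R^{k\bar p}\sum_{i\ge-k-\deg P}(|c_i|R^i)^{\bar p}\ll R^{k\bar p}k^{m_R}.$$
The left side is likewise finite for $k\le0$. So (9) converges absolutely on a set of full measure invariant under $t\mapsto q^{\pm1}t$, and everywhere if $p=\infty$. It satisfies the bound in (a).

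*The main term.* We have $P(D)E=H_0$, so $M=X-E$ satisfies $P(D)M=0$. Factor $P=P_+P_-$ into monic polynomials, where $P_+$ contains exactly the roots of modulus greater than $R$.

The expansion of $P_+/P=1/P_-$ in our annulus has no positive powers of $z$. Hence $P_+(D)E$ vanishes near $0$, and so does $Y=P_+(D)M$. The monic recurrence $P_-(D)Y=0$ then forces $Y=0$.

Solving $P_+(D)M=0$ along each sequence $(q^{u+k})_{k\in\mathbb Z}$, with $0<u\le1$, gives $M=\sum_{|\lambda|>R}M_\lambda$ with $M_\lambda$ of the form (2). The numbers $\Phi_{\lambda j}(u)$ are obtained from the values $M(q^{u+i})$, $0\le i<\deg P_+$, by inverting a fundamental matrix of this recurrence. That matrix is smooth and invertible for $u\in[0,1]$. Thus $\Phi_{\lambda j}\in L^p$.

*Consistency.* The bound in (a) implies that $\sum_{k\ge0}R_1^{-k}|E(q^kt)|<\infty$ almost everywhere for each $R_1>R$. By (U), two expansions satisfying such bounds have the same fluctuations almost everywhere for their common eigenvalues. If both bounds are uniform, the fluctuations agree everywhere.

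By (4), the construction reaches every $|\lambda|>\rho_0$. For $|\lambda|>\rho_\infty$ we take the representative constructed with $p=\infty$. This proves (a) and uniqueness.

*Part (b).* Choose $p\in(0,1]$ and $R'$ with $\rho_p<R'<R$ and no eigenvalue modulus in $[R',R]$. Then $E_R=E_{R'}$. By (a) and Markov's inequality, the exceptional subset of $(q^k,q^{k+1}]$ has measure $O(q^k(R'/R)^{pk})$. Sum over $k$. ∎

**Remark.** By (6), every $R$ allowed in (1) satisfies $\beta_\infty(k)\ll R^k$. So Theorem 1 contains the expansion (1), with the same error term. Hölder continuity extends (1) to real $t$ with error $O(t^{\log_qR+\varepsilon})$, so by (U) the fluctuations are also the same in that range.

## 5. Proof of Theorem 2

Write the relation for $M$ as $\sum_{j=0}^ba_jD^{-j}M=0$ with $a_0=1$. For $k\ge1$ put
$$Z_k(t)=\sum_ja_jX(q^{k-j}t)=\sum_ja_jE(q^{k-j}t).$$
Extend all sequences by zero to nonintegers. For $t>q^b$, the function $Z_k$ is constant between consecutive multiples of $q^{-k}$. Its jump at $m/q^k$ is
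$$g(m)=\sum_ja_jx(m/q^j).$$
If $\sum_{j\ge0}a_j'z^j$ is the formal inverse of $\sum_ja_jz^j$, then
$$x(m)=\sum_{j\ge0}a'_jg(m/q^j)\qquad(m\ge1).$$

Take $m=q^kn+r$ with $0<r<q^k$. Only indices $j$ with $q^j\mid r$ contribute, and these satisfy $j<k$. So there is a $k_1$ such that every component of $w(n)$ is a fixed linear combination of the numbers $g(q^kn+r)$ with $1\le k\le k_1$ and $0<r<q^k$.

Each such number is a jump of $Z_k$ at an interior point of $(n,n+1)$. On one of the two adjacent intervals of length $q^{-k}$, the modulus of $Z_k$ is at least half that of the jump. Consequently, for every $n\ge q^b$,
$$\sum_{|i|\le k_1+b}|E(q^it)|\gg|w(n)|\quad\text{on a subinterval of $(n,n+1)$ of length }q^{-k_1}.\tag{10}$$
Apply (10) to the integers $q^kn_i+r$ in (6) and take $p$-means. This proves (a).

For (b), choose $R<R'<\rho_0$. The Furstenberg–Kesten theorem [FK] says that $\|B(k,r)\|^{1/k}\to\rho_0$ in probability when $r$ is uniform on $\{0,\dots,q^k-1\}$. So for large $k$, at least half of these matrices have norm at least $(R')^k$.

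By (6) and (10), $|E|\gg(R')^k$ on a subset of $[q^{k-i_0},q^{k+i_0}]$ of measure $\gg q^k$, for a fixed $i_0$. This holds for every large $k$, which proves (b). ∎

## 6. Proof of Theorem 3

### Part (a)

Choose $\rho_1<R<|\lambda|$. By Theorem 1, $\int_1^\infty E_R(t)t^{-s-1}dt$ is holomorphic for $\Re s>\log_qR$. For an integrable $1$-periodic $\Phi$ and $\omega=\log_q\lambda$,
$$\int_1^\infty t^{\omega-s-1}\Phi(\log_qt)\,dt=\frac{\log q}{1-q^{\omega-s}}\int_0^1q^{(\omega-s)u}\Phi(u)\,du.$$
The principal part of the right side at $s_{\lambda\ell}$ is $\widehat\Phi(\ell)/(s-s_{\lambda\ell})$. Applying $(-d/ds)^j/j!$ inserts the factor $(\log t)^j/j!$ on the left and changes the principal part to $\widehat\Phi(\ell)/(s-s_{\lambda\ell})^{j+1}$. Distinct eigenvalues give disjoint sets of poles, so (3) follows.

On a fixed compact subinterval of $(0,\infty)$, only finitely many terms of (9) with $i<0$ are nonzero. The term with $i\ge0$ has $L^1$ norm $O(\eta^i)$. It is constant on a grid of mesh $\asymp q^{-i}$, so its variation is $O((q\eta)^i)$.

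The construction in Section 4 therefore writes $\Phi=\Phi_{\lambda j}$ as a series of periodic functions with the same two bounds. Hence, for some $c>0$,
$$\|\Phi(\cdot+\delta)-\Phi\|_1\ll\sum_{i\ge0}\eta^i\min(1,q^i|\delta|)\ll|\delta|^c.$$
By Fubini's theorem, Dini's convergence criterion holds at almost every point.

### A smoothed identity

Let $R=q^\sigma$ differ from the modulus of every element of $\Lambda$. Fix $q^\theta>\rho_\infty$ and an integer $J>\max(0,\theta-\sigma)$, and write $H=H_J$. Now let $c_k$ denote the Laurent coefficients of $1/P_J$ on $|z|=R$. They satisfy $|c_k|\ll R^{-k}\eta^{|k|}$.

Put $f_\delta(t)=\int f(te^{\delta y})\kappa(y)\,dy$. This operation multiplies the transform $\int f(t)t^{-s-1}dt$ by $K(\delta s)$, which decays faster than any power in vertical strips. In particular, the series $S_z$ converge absolutely.

Apply Mellin inversion to $X_\delta$ and $H_\delta$, and move both contours to $\Re s=\sigma$. For $H_\delta$ no pole is crossed, since $G_J$ is holomorphic there. On the new line, $F(s)=\sum_kc_kq^{ks}G_J(s)$. Therefore
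$$X_\delta(t)-\sum_{|z|>R}S_z(t,\delta)=\sum_{k\in\mathbb Z}c_kH_\delta(q^kt).\tag{11}$$

Choose $t_0>0$ such that $H=0$ on $(0,t_0]$, and put
$$w^*(t)=\mathbf 1_{[t_0,2]}(t)+\sum_{n\ge1,\ t-2<n<t}|w(n)|.$$
We claim that
$$|H_\delta(t)|\ll w^*(t)\qquad(\delta t\le1),\tag{12}$$
$$|H_\delta(q^kt)|\ll q^{(\theta-J)k}w^*(t)\qquad(t\ge2,\ 1/q<\delta t\le1,\ k\ge0).\tag{13}$$
For (12), the average involves only arguments in $(t-1,t)$, so Lemma 5 applies directly.

For (13), write
$$H_\delta(q^kt)=\int H(q^k\xi)\psi(\xi)\,d\xi,\qquad\psi(\xi)=\frac{\kappa(\delta^{-1}\log(\xi/t))}{\delta\xi}.$$
The function $\psi$ is supported in $(t-1,t)$, and $\psi^{(J)}=O(1)$ because $\delta t\asymp1$. Consider a cell of the grid $q^{-k}\mathbb Z$ that meets this support. On it, $H(q^k\xi)$ is $O(q^{\theta k}w^*(t))$ and is orthogonal to all polynomials of degree below $J$. Subtracting the Taylor polynomial of $\psi$ on each cell proves (13).

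Define $k_0$ by $1/q<\delta q^{k_0}t\le1$. If $q^{k_0}t\ge2$, then (13) and $J>\theta-\sigma$ give
$$\sum_{k>k_0}|c_kH_\delta(q^kt)|\ll R^{-k_0}w^*(q^{k_0}t).\tag{14}$$

### Part (b)

Take $R$ as above, strictly between $\rho_0$ and the modulus of the given element of $\Lambda$. By (4) and (5), there are $p\in(0,1]$ and $R'<R$ with $\|w^*\|_{p,k}\ll(R')^k$. Hence
$$\sum_{k\in\mathbb Z}R^{-k}w^*(q^kt)<\infty$$
on a set of full measure invariant under $t\mapsto q^{\pm1}t$.

Fix $t$ in this set and let $\delta\to0$. Then $k_0\to\infty$, so (14) tends to zero. By (12), dominated convergence applies to the terms with $k\le k_0$. Since $X$ and $H$ are left-continuous, (11) gives
$$\sum_{|z|>R}S_z(t,\delta)\longrightarrow\widetilde M(t):=X(t)-\sum_kc_kH(q^kt).$$
The same summability shows that $X(q^it)-\widetilde M(q^it)=O_t(R^i)$.

Each $S_z(\cdot,\delta)$ is annihilated by $(D-z)^{\deg P_J}$. By the Chinese remainder theorem, it is obtained from the sum over $z$ by applying a polynomial in $D$ independent of $\delta$. So each $S_z$ has a limit, annihilated by the same operator. Comparing with Theorem 1 and using (U) identifies that limit with $M_z$ almost everywhere.

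### Part (c)

Take $t=N$ and $\delta=1/N$. Then $k_0=0$. Also $X_\delta(N)=X(N)$, because $X$ is constant on $(N-1,N]$. From (11), (12) and (14),
$$|\mathcal E(N)|\ll\sum_{i\ge0}(\eta R)^iw^*(q^{-i}N).$$
Choose $R'$ with $\max(\rho_p,\eta R)<R'<R$. Each $w(n)$ occurs in $w^*(q^{-i}N)$ for $O(q^i)$ integers $N$. By (5), the $p$-mean of $w^*(q^{-i}N)$ over $q^k<N\le q^{k+1}$ is therefore $O((R')^{k-i})$. It vanishes once $i-k$ exceeds a constant.

Summing the geometric series, with $p$th powers if $p<1$, gives the bound $O((R')^k)$. The last assertion follows from (4) and Markov's inequality. ∎

## 7. Proof of Theorem 4

Write $e(\xi)=e^{2\pi i\xi}$ and $T=|\tau|\ge2$. We use three classical estimates, in which $f$ is a smooth real function.

* **Truncated Poisson summation** [Ti, Lemma 4.7]. If $f'$ is monotone on $[a,b]$ with range $[a',b']$, then
$$\sum_{a<n\le b}e(f(n))=\sum_{a'-1/2<\nu<b'+1/2}\int_a^be(f(\xi)-\nu\xi)\,d\xi+O(\log(b'-a'+2)).$$
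* **Second derivative test** [Ti, Lemma 4.4]. If $|f''|\ge c>0$ on $[a,b]$, then $\int_a^be(f(\xi))\,d\xi\ll c^{-1/2}$.
* **Large sieve** [MV]. If the points $\alpha_m$ are $\delta$-separated modulo $1$, then
$$\sum_m\Big|\sum_{0\le c<Q}g_ce(c\alpha_m)\Big|^2\le(Q+\delta^{-1})\sum_c|g_c|^2.$$

**Lemma 6.** Let $U\ge2$, let $L\ge1$ be an integer, and suppose that $V=T/(U^2L)\ge1$. Fix $y\in[0,1]$ and put $y_b=(b+y)/L$. If $|g_b|\le1$, then
$$\sum_{U\le m\le2U}\Big|\sum_{0\le b<L}g_b(m+y_b)^{-i\tau}\Big|^2\ll UL+L^2\big(\sqrt{UV}+\log T\big).$$

*Proof.* Expand the square. The diagonal contributes $O(UL)$. The pair $(b,b+j)$, with $1\le j<L$, leads to
$$\Gamma_j(b)=\sum_{U\le m\le2U}e(f_j(m+y_b)),\qquad f_j(\xi)=\frac\tau{2\pi}\log\Big(1+\frac j{L\xi}\Big).$$
On $[U,2U]$ we have $|f_j'|\asymp Vj$ and $|f_j''|\asymp Vj/U$.

At a cost of $O(1)$, change the range of summation to $U<m+y_b\le2U$. Poisson summation gives
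$$\Gamma_j(b)=\sum_\nu a_{j\nu}e(\nu y_b)+O(\log T),\qquad a_{j\nu}=\int_U^{2U}e(f_j(\xi)-\nu\xi)\,d\xi.$$
Here $\nu$ ranges over $O(Vj)$ consecutive integers, independent of $b$. The second derivative test gives $|a_{j\nu}|^2\ll U/(Vj)$, so $\sum_\nu|a_{j\nu}|^2\ll U$.

Each residue class modulo $L$ contains $O(V)$ of these $\nu$. Orthogonality in $b$ therefore yields
$$\sum_{0\le b<L}|\Gamma_j(b)|^2\ll LUV+L\log^2T.$$
Apply Cauchy–Schwarz in $b$ and sum over $j$. ∎

**Lemma 7.** Let $q^\theta>\rho_\infty$. Uniformly for $N\ge1$, $y\in[0,1]$ and intervals $I\subset[N,2N]$,
$$\sum_{n\in I}w(n)(n+y)^{-i\tau}\ll N^\theta\Delta(N),\qquad
\Delta(N)=\begin{cases}N&N\le T^{1/3},\\ N^{5/8}T^{1/8}&T^{1/3}\le N\le T^{3/5},\\ N^{1/2}T^{1/5}&T^{3/5}\le N\le T,\\ NT^{-3/10}&N\ge T.\end{cases}$$

*Proof.* The claim is trivial if $N\le T^{1/3}$ or $T$ is bounded. Otherwise choose powers $L,Q$ of $q$ as follows.

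1. If $N\le T^{3/5}$, take $Q=1$ and the least $L\ge N^{3/4}T^{-1/4}$.
2. If $N>T^{3/5}$, take the least $L\ge T^{1/5}$ and the least $Q\ge NT^{-3/5}$.

Put $U=N/(LQ)$ and $V=T/(U^2L)=TLQ^2/N^2$. In case 1, $U\asymp(NT)^{1/4}$, $V\ge1$ and $UV=T/N$. In case 2, $U\asymp T^{2/5}$ and $1\le V\le q^3$. In both cases $UV\gg T^{2/5}$ and $L\sqrt{UV}\asymp U$. So the bound in Lemma 6 is $O(UL)$.

Write $n=(mL+b)Q+c$ with $0\le b<L$ and $0\le c<Q$. The interval $I$ meets at most two incomplete blocks of fixed $m$. They contribute $O(N^\theta LQ)$, and $LQ\ll\Delta(N)$. The complete blocks have $U\le m\le2U$.

We have
$$w(n)=B(\log_qQ,c)\,B(\log_qL,b)\,w(m),$$
and the three factors are $O(Q^\theta)$, $O(L^\theta)$ and $O(U^\theta)$. After expanding the matrix product, it suffices to prove $\Sigma\ll\Delta(N)$ for
$$\Sigma=\sum_{U\le m\le2U}\sum_{b<L}\sum_{c<Q}f_mg_bg'_c\Big(m+y_b+\frac c{LQ}\Big)^{-i\tau},\qquad y_b=\frac{b+y/Q}L,$$
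with all coefficients bounded by $1$.

In case 1, Cauchy–Schwarz and Lemma 6 give $|\Sigma|^2\ll U^2L=NU\ll N^{5/4}T^{1/4}$, as required.

In case 2, put $\alpha_m=\tau/(2\pi LQm)$. The oscillating factor equals
$$(m+y_b)^{-i\tau}\,e(-c\alpha_m)\,\psi_m(y_b,c/Q),$$
where
$$\psi_m(\xi,\zeta)=\exp\Big(-i\tau\Big[\log\Big(1+\frac\zeta{L(m+\xi)}\Big)-\frac\zeta{Lm}\Big]\Big).$$
For complex $|\xi|,|\zeta|\le2$, the bracket is holomorphic and $O(1/(LU^2))$. Since $V\le q^3$, the function $\psi_m$ is bounded there. By Cauchy's estimates, its coefficient of $\xi^j\zeta^k$ is $O(2^{-j-k})$, uniformly in $m$. Hence
$$|\Sigma|\ll\sum_{j,k\ge0}2^{-j-k}\sum_m\Big|\sum_bg_by_b^j(m+y_b)^{-i\tau}\Big|\,\Big|\sum_cg'_c(c/Q)^ke(-c\alpha_m)\Big|.$$

The real numbers $\alpha_m$ are separated by $\gg1/Q$ and lie in an interval of length $O(U/Q)$. Cut that interval into $O(1+U/Q)$ pieces of length at most $\frac12$, and apply the large sieve on each piece. This gives
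$$\sum_m\Big|\sum_cg'_c(c/Q)^ke(-c\alpha_m)\Big|^2\ll Q(Q+U).$$
Cauchy–Schwarz and Lemma 6 now give
$$|\Sigma|^2\ll UL\cdot Q(Q+U)=N(Q+U)\ll N^2T^{-3/5}+NT^{2/5}.$$
This covers the last two ranges. ∎

*Proof of Theorem 4.* Put $a=\sigma-\theta$, and choose $J\ge1$ so that $a+J\ge1$ throughout the given range of $\sigma$. We estimate $sG_J(s)$ using (7). The integral over $(0,1)$ contributes $O(1)$, because $H_J$ is a step function vanishing near $0$. Split the sum into dyadic blocks $N\le n<2N$.

For $N\le T$, use the first expression in (8). Since $h_J$ is a step function, $sI_n(s)$ is a fixed finite linear combination of terms $(n+y)^{-s}$ with $y\in[0,1]$. By Lemma 7 and partial summation, the block contributes $O(N^{-a}\Delta(N))$.

This bound is piecewise a power of $N$. Its values at $N=1,\ T^{1/3},\ T^{3/5},\ T$ are
$$1,\qquad T^{(1-a)/3},\qquad T^{1/2-3a/5},\qquad T^{7/10-a}.$$
So these blocks contribute $O(T^{\mu(a)}\log T)$ in total.

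For $N>T$, use the second expression in (8) and apply Lemma 7 under the integral. The block contributes
$$\ll T^{J+1}N^{-a-J-1}\cdot NT^{-3/10}=T^{7/10-a}(T/N)^{a+J}.$$
These bounds sum to $O(T^{7/10-a})$.

Finally, $x(0)+\mathcal X(s)=sG_J(s)/P_J(q^s)$, and the denominator is bounded away from zero. This proves the growth estimate. To bound $\varphi_{\lambda j\ell}$, evaluate (3) on a circle of small fixed radius about $s_{\lambda\ell}$, and use the continuity of $\mu$ and the identity $\gamma=1-\mu$. ∎
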